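\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\mc}{{\mathbb C}}
\newcommand{\A}{\alpha}
\newcommand{\B}{\beta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
{\large\bf Equality in Deodhar's Inequality and\\ Smooth Schubert Varieties in $G/B$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
{\footnotesize {\bf Abstract} Let $G$ be any complex semisimple group and $X(w)$ a Schubert variety in $G/B$. Carrell proved that if $G$ has no $G_2$ factor and $X(w)$ has a palindromic Poincar\'e polynomial, then $X(w)$ is smooth exactly when the tangent lines to its $T$-curves at the identity span a $B$-submodule of $\fg/\fb$. We give a criterion which needs neither hypothesis. Let $\Phi(w)$ be the set of positive roots whose reflections lie below $w$. Then $X(w)$ is smooth if and only if 1) $|\Phi(w)|=\ell(w)$, 2) the above span is a $B$-submodule, and 3) there is no connected subdiagram, of type other than $A$ or $C$, whose highest root is its only positive root outside $\Phi(w)$. Rational smoothness is also determined by $\Phi(w)$ and $\ell(w)$. Both criteria come from a classification of the singularities which can occur under condition 1). For instance, if $G$ is simple and a singular $X(w)$ satisfies 1) and 2), then it is a divisor in a smooth Schubert variety, and near the identity it is a hypersurface $z^2=q$, where $q$ is a Freudenthal quartic.}

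\section{Introduction}

The worst singularity of a Schubert variety $X(w)$ is at the identity coset, and the simplest data attached to that point are the torus-stable curves through it. They correspond to the reflections below $w$, and by Deodhar's inequality there are at least $\ell(w)$ of them. In type $A$, equality holds exactly when $X(w)$ is smooth \cite{LS}, \cite{DEOD}. In other types equality does not even force rational smoothness; see \cite[Section 3]{CS}, and cf.\ \cite{BOE}. The known criteria therefore use more information. Carrell and Peterson \cite{CP} characterized rational smoothness by counting curves at all fixed points, or equivalently by palindromicity of the Poincar\'e polynomial. Peterson showed that rational smoothness implies smoothness when $G$ is simply laced, and Carrell and Kuttler showed that, outside $G_2$, smoothness amounts to linearity of the reduced tangent cones at all fixed points (see \cite{CK} for both). There are also Kumar's nil Hecke criterion \cite{KUM}, the pattern avoidance criterion of Billey and Postnikov \cite{BP}, and the fibre bundle description of Richmond and Slofstra \cite{RS1}, \cite{RS2}.

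Our starting point is Carrell's theorem \cite{CS} quoted in the abstract. It leaves open what happens without palindromicity, and why $G_2$ is an exception. We answer both questions by determining the singularities of all Schubert varieties for which Deodhar's inequality is an equality at the identity. Carrell's counterexample in $G_2$ turns out to be the only rationally smooth member of a uniform family, and this family accounts for every failure of the $B$-submodule test among such varieties. The proof uses neither pattern avoidance nor a computer, and it reproves Carrell's theorem.

Hong, Lee and Lee \cite{HLL} recently determined which $B$-submodules of $\fg/\fb$ are tangent to \emph{some} smooth Schubert variety. Our criterion implies that \emph{every} Schubert variety of the same dimension whose curves span such a submodule is smooth.

\section{Preliminary Remarks}

Fix a complex semisimple group $G$, a Borel subgroup $B$ and a maximal torus $T\subset B$, with root system $\Phi\supset\Phi^+$ and Weyl group $W$. The nodes of the Dynkin diagram form a set $S$, and we use Bourbaki's numbering and coordinates. We write $\A_i,\omega_i,s_i$ for the simple roots, fundamental weights and simple reflections, and $r_\B$ for the reflection in $\B$. For $J\subseteq S$ we have the subsystem $\Phi_J$, its Weyl group $W_J$ with longest element $w_0(J)$, the parabolic subgroup $P_J$, and the set $W^J$ of minimal representatives of $W/W_J$. Put $w_0=w_0(S)$, $W_J^K=W_J\cap W^K$ and $\hat\imath=S\setminus\{i\}$. If $J$ is connected, $\theta_J$ is its highest root and $\theta'_J$ its highest short root; the subscript is dropped when $J=S$. We regard $B_2=C_2$ as being of type $C$.

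The Schubert variety $X(w)=\overline{BwB/B}$ has dimension $\ell(w)$. It is smooth, or rationally smooth, if and only if it is so at the identity coset $e$, and if and only if $X(w^{-1})$ is so. Let $\fu^-=\sum_{\B>0}\fg_{-\B}$. Then
$$Y(w)=\{\xi\in\fu^-\mid \exp(\xi)B\in X(w)\}$$
is an affine neighbourhood of $e$ in $X(w)$. Put
$$\Phi(w)=\{\B>0\mid r_\B\le w\},\qquad M(w)=\Phi^+\setminus\Phi(w).$$
The following facts are in \cite{CP}. The line $\fg_{-\B}$ lies in $Y(w)$ if and only if $\B\in\Phi(w)$, so the tangent lines to the $T$-curves at $e$ span
$$TE(X(w))=\sum_{\B\in\Phi(w)}\fg_{-\B}\subseteq\fg/\fb .$$
Deodhar's inequality states that $|\Phi(w)|\ge\ell(w)$. We call $w$ {\em tight} if equality holds, that is, if $|M(w)|=\ell(w_0w)$. The variety $X(w)$ is rationally smooth if and only if $\sum_{x\le w}t^{\ell(x)}$ is palindromic, and in that case $w$ is tight.

The space $TE(X(w))$ is a $B$-submodule exactly when $\Phi(w)$ is an {\em ideal}, meaning a lower order ideal in the root poset. The span $\Theta(w)$ of the reduced tangent cone at $e$ is always a $B$-submodule, and it contains $TE(X(w))$.

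We use the standard properties of the Bruhat order \cite{BB} freely. A product in $W$ is {\em reduced} if the lengths add. If $\B\ne\A_i$ is positive and $(\B,\A_i)>0$, then $r_\B=s_i\,r_{s_i\B}\,s_i$ is reduced. Thus
\begin{equation}\label{down}
\B\in\Phi(w),\quad 0<s_i\B<\B\quad\Longrightarrow\quad s_i\B\in\Phi(w).
\end{equation}
In particular $\Phi(w)$ is always an ideal in simply laced types. The set $\{x\in W_J\mid x\le w\}$ has a largest element $w_J$ \cite{BFL}, and $\Phi(w_J)=\Phi(w)\cap\Phi_J$. We view $X(w_J)$ as a Schubert variety for $\Phi_J$. The Demazure product $a*b=\max\{a'b'\mid a'\le a,\ b'\le b\}$ agrees with $ab$ when that product is reduced, and $(a*b)_J=a_J*b_J$.

\section{Statements of Results}

A connected $J\subseteq S$ of type other than $A$ or $C$ will be called a {\em gap} of $w$ if $M(w)\cap\Phi_J=\{\theta_J\}$.

\begin{theorem}\label{main}
Let $G$ be any semisimple group. Then $X(w)$ is smooth if and only if
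\begin{enumerate}
\item $|\Phi(w)|=\ell(w)$,
\item $TE(X(w))$ is a $B$-submodule of $\fg/\fb$, and
\item $w$ has no gap.
\end{enumerate}
\end{theorem}

The point is sufficiency; for the necessity of (3), compare \cite[Proposition 3.1 and Lemma 3.4]{HLL}. The next result describes what happens when only (3) fails. A connected $J$ is of type other than $A$ or $C$ exactly when $\theta_J$ is a fundamental weight $\omega_k$ of $\Phi_J$. In that case let $V_J$ be the sum of the $\fg_{-\B}$ over those $\B\in\Phi_J^+$ in which $\A_k$ has coefficient one. Choose an $\mathfrak{sl}_2$-triple $E,H,F$ with $E\in\fg_{\theta_J}$ and $F\in\fg_{-\theta_J}$. Freudenthal's quartic form $q_J$ on $V_J$ is defined by $(\ad\xi)^4E=24\,q_J(\xi)F$.

\begin{theorem}\label{double}
Conditions (1) and (2) together are equivalent to $\dim\Theta(w)=\ell(w)$. Suppose they hold, $G$ is simple and $X(w)$ is singular. Then $w$ has exactly one gap $J$, the variety $X(w)$ is a divisor in a smooth Schubert variety, and
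$$Y(w)\cong\{(z,\xi)\in\mc\times V_J\mid z^2=q_J(\xi)\}\times\mc^m$$
for some $m$. In particular $e$ has multiplicity two and $\dim T_eX(w)=\ell(w)+1$.
\end{theorem}

This tells us exactly how much palindromicity is needed in \cite[Theorem 1]{CS}. Let $f_i(w)$ be the number of $x\le w$ of length $i$. Let $d(G)$ be the maximum of the following numbers over the simple factors of $G$:
$$\begin{array}{c|ccccc}
\text{type}&A_n,\ C_n&B_n\ (n\ge3),\ D_n&E_6&F_4,\ E_7&E_8\\ \hline
d&0&1&2&3&5
\end{array}$$

\begin{theorem}\label{betti}
Assume $G$ has no factor of type $G_2$. Then $X(w)$ is smooth if and only if $\dim\Theta(w)=\ell(w)$ and $f_i(w)=f_{\ell(w)-i}(w)$ for $1\le i\le d(G)$. The number $d(G)$ cannot be lowered.
\end{theorem}

Palindromicity itself can also be decided at the identity.

\begin{theorem}\label{rational}
Let $G$ be any semisimple group. Then $X(w)$ is rationally smooth if and only if $|\Phi(w)|=\ell(w)$ and there is no connected $J$ with $|J|\ge3$ for which $M(w)\cap\Phi_J$ is
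\begin{itemize}
\item $\{\theta_J\}$, with $J$ of type $B$, $D$, $E$ or $F$,
\item $\{\theta_J'\}$, with $J$ of type $C$ or $F$, or
\item $\{\theta_J,\theta'_J\}$, with $J$ of type $F$.
\end{itemize}
\end{theorem}

Hence a rationally smooth $X(w)$ satisfies (1) and can only have gaps of type $G_2$, so Theorem \ref{main} contains Carrell's theorem.

All four results follow from a structure theorem. For nodes $i,j$ in one component of $S$, let $[i,j]$ be the path joining them, and let $c_{ij}=s_i\cdots s_j$ be the product along it. Write $i\to j$ if $c_{ij}\le w$. A connected set $J$ is {\em linked} if $i\to j$ for all $i,j\in J$. This property depends only on $w_J$ and is unchanged by inverting $w$. The maximal linked sets are the {\em blocks} of $w$; they play the role of the blocks of the staircase diagrams in \cite{RS2}.

\begin{theorem}\label{structure}
Let $G$ be simple and $w$ tight.

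\noindent{\rm (i)} If $S$ is linked and $w\ne w_0$, then $w$ or $w^{-1}$ is one of the following:
\begin{enumerate}
\item[(a)] $w_0s_k$, where $\omega_k=\theta$, in types $B_n$ $(n\ge3)$, $D_n$, $E_n$, $F_4$, $G_2$;
\item[(b)] $w_0s_k$, where $\omega_k=\theta'$, in types $C_n$ $(n\ge3)$, $F_4$;
\item[(c)] $w_0s_1s_4$ in type $F_4$;
\item[(d)] in types $B_n$ and $C_n$, the elements
$$s_m\cdots s_{n-1}s_ns_{n-1}\cdots s_1\,w_0(\hat1)\quad(2\le m\le n),\qquad s_1\cdots s_n\,w_0(\hat n);$$
in type $F_4$, the elements $s_1s_2s_3s_4\,w_0(\hat4)$ and $s_4s_3s_2s_1\,w_0(\hat1)$; in type $G_2$, the remaining elements of length $3$, $4$ or $5$.
\end{enumerate}

\noindent{\rm (ii)} If $X(w)$ is singular, there is exactly one block $J$ for which $X(w_J)$ is singular, and $Y(w)\cong Y(w_J)\times\mc^{\ell(w)-\ell(w_J)}$.

\noindent{\rm (iii)} If this $w_J$ is of kind {\rm(a)} or {\rm(b)}, then $X(w)$ is a divisor in a smooth Schubert variety.
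\end{theorem}

The elements (d) are rationally smooth and already appear in \cite{RS1}.

\section{Proofs of Main Theorems}

We assume that $G$ is simple until Theorem \ref{structure} has been proved.

\subsection{Tangent weights}
Let $\Omega(w)\supseteq\Phi(w)$ be the set of $\B>0$ with $\fg_{-\B}\subseteq T_eX(w)$. By Deodhar's inequality, $X(w)$ is smooth if and only if $w$ is tight and $\Omega(w)=\Phi(w)$. By a {\em subsystem} we mean the intersection $\Psi$ of $\Phi$ with a linear subspace, with positive roots $\Psi\cap\Phi^+$. Part (ii) of the next lemma extends \cite[Proposition 3.1]{HLL} from smooth to tight elements. The finite projection in its proof is a familiar device; cf.\ \cite{BRION}, \cite{CK}.

\begin{lemma}\label{restrict}
{\rm(i)} For all $w$ and $J$, $\Omega(w_J)=\Omega(w)\cap\Phi_J$.

{\rm(ii)} Let $w$ be tight. For each subsystem $\Psi$, the Weyl group of $\Psi$ contains a tight element $u$ with $\Psi(u)=\Phi(w)\cap\Psi$. For $\Psi=\Phi_J$ one can take $u=w_J$.

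{\rm(iii)} If $w$ is tight and $\Omega(w)\setminus\Phi(w)\subseteq\Phi_J$, then $Y(w)\cong Y(w_J)\times\mc^{\ell(w)-\ell(w_J)}$.
\end{lemma}

\begin{proof}
(i) The projection $p_J$ of $\fu^-$ onto $\fu_J^-=\sum_{\B\in\Phi_J^+}\fg_{-\B}$ is the limit of a one parameter subgroup of $T$. So it retracts $Y(w)$ onto $Y(w)\cap\fu^-_J=Y(w_J)$. Now differentiate.

(ii) Let $\pi:Y(w)\to\sum_{\B\in\Phi(w)}\fg_{-\B}$ be the coordinate projection. The closure of the $T$-orbit of any nonzero $\xi\in\fu^-$ contains a line $\fg_{-\B}$: take an extremal ray of the cone spanned by the roots occurring in $\xi$. Hence $\pi^{-1}(0)=\{0\}$. Since $\pi$ is homogeneous for the grading by height, it is finite, and since $w$ is tight, it is surjective.

Let $T'$ be the identity component of the common kernel of the roots in $\Psi$. It acts trivially on the finite fibre over any $T'$-fixed point, so $\dim Y(w)^{T'}=|\Phi(w)\cap\Psi|$. The intersection of $X(w)$ with the flag variety of the centralizer of $T'$ is a union of Schubert varieties for $\Psi$, and $Y(w)^{T'}$ is a dense open subset of it. Let $u$ index a component of largest dimension. Then $\Psi(u)\subseteq\Phi(w)\cap\Psi$, and Deodhar's inequality for $u$ forces equality.

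(iii) The graded algebra $\mc[Y(w)]$ is generated by the coordinates indexed by $\Omega(w)$. Hence $p_J$ and the coordinates indexed by $\Phi(w)\setminus\Phi_J$ give a closed embedding of $Y(w)$ in $Y(w_J)\times\mc^{\ell(w)-\ell(w_J)}$. Both varieties are irreducible of dimension $\ell(w)$.
\end{proof}

\begin{lemma}\label{paths}
Let $a\in W^{\hat\jmath}$ represent $wW_{\hat\jmath}$. Then $i\to j$ if and only if $s_i\le a$. Moreover every root in $\Omega(w)$ has linked support, so $\Omega(w)$ is the union of the $\Omega(w_J)$ over the blocks $J$.
\end{lemma}

\begin{proof}
Since $c_{ij}\in W^{\hat\jmath}$, the relation $c_{ij}\le w$ implies $c_{ij}\le a$. Conversely, in a reduced word for $a$, each letter but the last fails to commute with some later letter. Otherwise it could be moved to the end, so it would be $s_j$ and would cancel the last letter. Thus an occurrence of $s_i$ starts a subword which is a walk from $i$ to $j$. As the diagram is a tree, this subword contains $c_{ij}$.

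If $i\not\to j$, it follows that $w\in W_{\hat\imath}W_{\hat\jmath}$. Then $X(w)$ lies in the preimage of the closed orbit $P_{\hat\imath}P_{\hat\jmath}/P_{\hat\jmath}$. Therefore $\Omega(w)\subseteq\Phi_{\hat\imath}\cup\Phi_{\hat\jmath}$. The last assertion follows from Lemma \ref{restrict}(i).
\end{proof}

\subsection{Finding reflections below $w$}

\begin{lemma}\label{top}
Let $\B_1>\dots>\B_h$ be positive roots, with $\B_1$ dominant and each obtained from the preceding one by a simple reflection. If $w\B_p=-\B_q$ for some $p,q\le h$, then $\B_h\in\Phi(w)$. Also, $\B_1\in\Phi(w)$ if and only if $w\B_1=-\B_1$.
\end{lemma}

\begin{proof}
Let $W_K$ be the stabilizer of $\B_1$. Since $w_0\B_1=-\B_1$, we have $w_0r_{\B_1}=w_0(K)$, which gives the last assertion. Write $\B_m=g_m\B_1$, where $g_m$ is the product of the first $m-1$ simple reflections used, and put $g^*=w_0gw_0$. The product
$$w_0r_{\B_h}=g_h^*\,w_0(K)\,g_h^{-1}$$
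is reduced, because $\ell(r_{\B_h})=\ell(r_{\B_1})-2(h-1)$. If $w\B_p=-\B_q$, then $w_0w\in g_q^*W_Kg_p^{-1}$. So $w_0w\le w_0r_{\B_h}$.
\end{proof}

It follows that the elements (a), (b), (c) of Theorem \ref{structure} are tight, with $M(w)=\{\theta\}$, $\{\theta'\}$, $\{\theta,\theta'\}$ respectively, and that they are the only tight elements with these sets $M(w)$.

Now let $i$ be an end node of the diagram, $J=\hat\imath$, and $K$ the set of nodes of $J$ not adjacent to $i$. By the theory of double cosets \cite[Section 2.1]{GP}, every $w\in W_Js_iW_J$ is a reduced product
\begin{equation}\label{xy}
w=x\,s_i\,c\,y^{-1},\qquad x,y\in W_J^K,\quad c\in W_K,
\end{equation}
and $xs_i\in W^J$. Inverting $w$ interchanges $x$ and $y$. By Lemma \ref{paths}, a node $j\in J$ satisfies $j\to i$ if and only if $s_j\le x$. The next lemma produces a Billey--Postnikov decomposition in the sense of \cite{RS1}.

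\begin{lemma}\label{one}
In \eqref{xy}, the roots $z\A_i$ with $z\in W_J^K$, $z\le x$, $z\le y$ are distinct elements of $\Phi(w)\setminus\Phi_J$. If $w$ is tight and $x\le y$, then there are no others, these $z$ form a chain, $w=xs_iw_J$, and every simple reflection below $x$ is a left descent of $w_J$.
\end{lemma}

\begin{proof}
We have $zs_iz^{-1}\le w$, and $W_K$ is the stabilizer of $\A_i$ in $W_J$. If $w$ is tight and $x\le y$, then, since $w_J$ is tight and $cy^{-1}\le w_J$,
$$\ell(x)+1\le|\{z\in W_J^K\mid z\le x\}|\le|\Phi(w)\setminus\Phi_J|=\ell(w)-\ell(w_J)\le\ell(x)+1 .$$
So equality holds throughout. Finally $s\le x$ gives $sw_J\le w$, whence $sw_J<w_J$.
\end{proof}

\begin{lemma}\label{signed}
Let $v$ be a signed permutation of $\ve_1,\dots,\ve_m$ and $\mathcal E=\{\ve_1,\dots,\ve_h\}$. If $v\mathcal E\cap\mathcal E=\emptyset$, then $\ell(v)\ge\binom{h+1}2$. Equality requires $h\le1$ or $h=m$.
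\end{lemma}

\begin{proof}
Use the roots of $C_m$. For $p,q\le h$, the root $\ve_p-v^{-1}\ve_q$ is positive and $v$ makes it negative. The number of distinct such roots is $h^2-\binom t2$, where $t=|\mathcal E\cap(-v^{-1}\mathcal E)|\le h$. This gives the bound. If equality holds and $h\ge2$, then $v\mathcal E=-\mathcal E$. For $h<m$ the root $\ve_1-\ve_m$ would then be a further inversion.
\end{proof}

\subsection{Types $A$, $B$, $C$ and $G_2$}\label{secB}
We begin the proof of Theorem \ref{structure}(i). Let $w$ be tight and $S$ linked. In type $G_2$ this just says $\ell(w)\ge3$. In type $A_n$, the relations $n\to1$ and $1\to n$ say that $w$ interchanges $\ve_1$ and $\ve_{n+1}$. So $\theta\in\Phi(w)$ by Lemma \ref{top}. Hence $M(w)$ is empty and $w=w_0$.

Types $B_n$ and $C_n$ have the same Weyl group, so we use the roots of $B_n$. Put $J=\hat1$. Suppose first that $w\ve_1\ne-\ve_1$. Then $w\in W_Js_1W_J$. Here $W_J^K$ is a chain, so Lemma \ref{one} applies, after inverting $w$ if necessary. As $x$ involves every node of $J$, we get $w=xs_1w_0(J)$. This is the first family in (d), with $w\ve_1=-\ve_m$ and
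\begin{equation}\label{B1}
M(w)=\{\ve_1\}\cup\{\ve_1+\ve_q\mid 1<q<m\}.
\end{equation}

Suppose next that $w\ve_1=-\ve_1$. Then $w=r_{\ve_1}a$ is a reduced product with $a\in W_J$, and $v=w_0w=-w$ lies in $W_J$. Since $r_{\ve_1}=s_1\cdots s_n\cdots s_1$, all the roots $\ve_p$ and $\ve_p-\ve_q$ $(p<q)$ lie in $\Phi(w)$. By \eqref{down}, the $q\ge2$ with $r_{\ve_q}\not\le a$ are $2,\dots,h+1$ for some $h\ge0$. For $q>h+1$ we have
$$r_{\ve_1+\ve_q}<r_{\ve_1+\ve_q}r_{\ve_1-\ve_q}=r_{\ve_1}r_{\ve_q}\le w .$$
By \eqref{down} again, $M(w)\subseteq\{\ve_p+\ve_q\mid p<q\le h+1\}$, so $\ell(v)\le\binom{h+1}2$. On the other hand, Lemma \ref{top} applied to $a$ shows that $\{\ve_2,\dots,\ve_{h+1}\}$ is disjoint from its image under $v$. Thus equality holds in Lemma \ref{signed}, and $h$ is $0$, $1$ or $n-1$. If $h=0$ then $w=w_0$, and if $h=1$ then $w=w_0s_2$. If $h=n-1$, the inversions of $v$ are exactly the roots $\ve_p$ and $\ve_p+\ve_q$ of $\Phi_J$. Then $w=s_1\cdots s_nw_0(\hat n)$ and
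\begin{equation}\label{B2}
M(w)=\{\ve_p+\ve_q\mid p<q\}.
\end{equation}

\subsection{Types $D$ and $E$}
Normalize the roots to have square length $2$.

\begin{lemma}\label{D4}
Let $\delta<\gamma$ be positive roots with $(\gamma,\delta)=-1$. Then $\gamma-\delta=\B_1+\B_2+\B_3$ for pairwise orthogonal positive roots with $(\B_p,\delta)=-1$. Any positive root $\B\le\gamma-\delta$ with $(\B,\gamma-\delta)=2$ can be taken as $\B_1$.
\end{lemma}

\begin{proof}
A positive root $\B\le\gamma-\delta$ has $(\B,\gamma)\le1$ and $(\B,\delta)\ge-1$, so
\begin{equation}\label{two}
(\B,\gamma-\delta)\le2 .
\end{equation}
Write $\gamma-\delta$ as a sum of as few positive roots as possible. Their mutual inner products are nonnegative. By \eqref{two} they are orthogonal and each has inner product $-1$ with $\delta$. There are three of them since $|\gamma-\delta|^2=6$.

If $\B_1$ is prescribed, then $\gamma-\delta-\B_1$ has square length $4$, so a shortest decomposition of it consists of two orthogonal positive roots $\B_2,\B_3$. The numbers $(\B_1,\B_2)$ and $(\B_1,\B_3)$ add up to zero and are nonpositive by \eqref{two}. So both vanish, and equality holds in \eqref{two} for each $\B_p$.
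\end{proof}

No simply laced root system of rank $4$ or $5$ has more roots than $D_4$ or $D_5$ respectively. Hence positive roots whose inner products form one of these two diagrams are the simple roots of the subsystem in their span.

\begin{lemma}\label{minimal}
If $w$ is tight, every minimal element of $M(w)$ is the highest root of its support.
\end{lemma}

\begin{proof}
Let $\gamma$ be a counterexample. Some simple root $\delta$ in its support has $(\gamma,\delta)=-1$. Lemma \ref{D4} gives a subsystem $\Psi$ of type $D_4$ with highest root $\gamma+\delta$, and $M(w)\cap\Psi=\{\gamma,\gamma+\delta\}$. By Lemma \ref{restrict}(ii) there is $u\in W(D_4)$ with $\ell(w_0u)=2$ and $w_0u\not\le w_0r_\gamma$. But in $W(D_4)$ the element $w_0r_\gamma=s_2s_1s_3s_4s_2$ lies above every element of length two.
\end{proof}

\begin{lemma}\label{isolDE}
Let $w$ be tight and $J$ a gap, with $\theta_J=\omega_k$. If $i\notin J$ is adjacent to $J$, then $[i,k]$ is not linked.
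\end{lemma}

\begin{proof}
Suppose it is. By the type $A$ case, the sum of the simple roots on $[i,k]$ lies in $\Phi(w)$. Let $p\in J$ be the neighbour of $i$. In $\theta_J$, the root $\A_k$ has coefficient two, and $\A_p$ has coefficient one since $(\theta_J,\A_i)\ge-1$. Apply Lemma \ref{D4} with $\delta=\A_k$, $\gamma=\theta_J-\A_k$, and $\B_1$ the sum of the simple roots on $[p,k]\setminus\{k\}$. The roots $\B_2,\B_3$ do not involve $\A_p$. So $\A_i,\B_1,\A_k,\B_2,\B_3$ are the simple roots of a subsystem $D_5$.

By Lemma \ref{restrict}(ii) we may therefore assume that $\Phi=D_5$, $J=\{2,3,4,5\}$ and $\ve_1-\ve_4\in\Phi(w)$. Then $w_J=w_0(J)s_3$, $3\to1$, $1\to 3$, and $\ell(w)=|\Phi(w)|\ge11+3$.

Suppose $w\ve_1\ne-\ve_1$, and write $w$ as in \eqref{xy}. The only incomparable pair in $W_J^K$ consists of two elements of length $3$, and it would give $\ell(w)\le3+1+6+3=13$. So we may assume $x\le y$. Lemma \ref{one} then makes $s_3$ a left descent of $w_J$, which is false.

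Hence $w\ve_1=-\ve_1$. Then $w\ge s_1s_2s_3s_4s_5s_3s_2s_1$, so $\ve_1\pm\ve_5\in\Phi(w)$. The root $\ve_1+\ve_4$ lies in $\Phi(w)$ too, since otherwise it would be minimal in $M(w)$, contrary to Lemma \ref{minimal}. Thus $M(w)=\{\ve_2+\ve_3,\ve_1+\ve_3,\ve_1+\ve_2\}$, and $v=w_0w$ is an element of $W_J$ of length three. Any such element has a reduced word whose middle letter is not $s_2$. Therefore
$$v\le s_2s_1w_0(\{3,4,5\})s_2=w_0r_{\ve_1+\ve_3},$$
contradicting $\ve_1+\ve_3\in M(w)$.
\end{proof}

Now let $w\ne w_0$ be tight with $S$ linked. By Lemma \ref{minimal}, $M(w)\cap\Phi_J=\{\theta_J\}$ for some connected $J$. Since $J$ is linked, it is not of type $A$, so it is a gap. Lemma \ref{isolDE} gives $J=S$. Thus $w$ is of kind (a).

\subsection{Type $F_4$}
The following lemma completes the proof of Theorem \ref{structure}(i). We abbreviate $\{1,2,3\}$ to $123$, and so on.

\begin{lemma}\label{F4}
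Let $w\in W(F_4)$ be tight, with $123$ and $234$ linked. Then each of $w_{123}$ and $w_{234}$ has $s_2,s_3$ both as left descents or both as right descents. If $S$ is linked, then $w$ is as described in Theorem \ref{structure}(i).
\end{lemma}

\begin{proof}
Recall that $\A_1=\ve_2-\ve_3$, $\A_2=\ve_3-\ve_4$, $\A_3=\ve_4$ and $\A_4=\frac12(\ve_1-\ve_2-\ve_3-\ve_4)$. Put $J=123$, $K=12$, $u=w_J$ and $v=w_0w=-w$. The group $W_J$ is the stabilizer of $\ve_1$, and $W_Js_4W_J$ consists of the $g$ with $(g\ve_1,\ve_1)=\frac12$. The automorphism $\tau:s_i\mapsto s_{5-i}$ preserves the hypotheses and the conclusion, as does inversion. Through its action on reflections, $\tau$ interchanges long and short positive roots. Let $\lambda_1,\dots,\lambda_6$ be
$$\ve_1+\ve_2,\quad \ve_1+\ve_3,\quad \ve_1+\ve_4,\quad \ve_1-\ve_4,\quad \ve_1-\ve_3,\quad \ve_1-\ve_2,$$
and let $\mu_m=\tau\lambda_m$. The $\mu_m$ arise from $\mu_1=\ve_1$ by applying $s_4,s_3,s_2,s_3,s_4$ in turn, and $\mu_6=\ve_2$. Lemma \ref{top} applies to both sequences. The positive roots with support $S$ are the $\lambda_m$ and $\mu_m$ with $m\le5$. Put $\nu=\ve_2+\ve_3=s_4\lambda_4$.

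By Section \ref{secB}, the set $M(w)\cap\Phi_{123}$ either lies in $\{\mu_6,\nu\}$, or is the set \eqref{B2}, which consists of long roots and contains $\ve_3+\ve_4\in\Phi_{23}$. Applying $\tau$, the set $M(w)\cap\Phi_{234}$ either lies in $\{\lambda_6,\tau\nu\}$ or consists of short roots, so it never contains $\ve_3+\ve_4$. The second alternative is therefore excluded for $123$, and by symmetry for $234$. Hence $\ell(u)\ge7$, and by \eqref{down}, $M(w)$ consists of
$$\lambda_1,\dots,\lambda_a,\qquad\mu_1,\dots,\mu_b,$$
for some $a,b$, together with possibly $\nu$ if $a\ge4$ and possibly $\tau\nu$ if $b\ge4$.

The elements $x$ of $W_J^K$ are listed below by reduced words, together with the indices of $x\lambda_1,x\lambda_2,x\lambda_3$. Only the two elements of length three are incomparable.
$$\begin{array}{c|cccccccc}
\text{word}&\emptyset&3&23&123&323&1323&21323&321323\\ \hline
\text{indices}&123&124&135&236&145&246&356&456
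\end{array}$$

{\em Case 1: $w\in W_Js_4W_J$.} Write $w$ as in \eqref{xy}. If $x,y$ are incomparable, Lemma \ref{one} gives $7+\ell(c)=\ell(w)\ge\ell(u)+3\ge10$. Then $c=w_0(K)$ and $\ell(u)=7$, which is absurd because $u\ge xcy^{-1}=w_0(J)$. So we may assume $x\le y$. By Lemma \ref{one} and the relation $2\to4$, we have $w=xs_4u$ with $x$ one of $s_2s_3$, $s_3s_2s_3$, $s_1s_2s_3$, and $s_2,s_3$ are left descents of $u$. They are right descents of $w_{234}=(xs_4)_{234}*w_0(23)$. If $S$ is linked, then $x=s_1s_2s_3$ and $u=w_0(J)$.

From now on neither $w$ nor $\tau w$ is in Case 1. Then $(v\ve_1,\ve_1)\ge0$. The $\lambda_m$ are the long roots having inner product $1$ with $\ve_1$, and one of them also has inner product $1$ with $v\ve_1$. So $v\lambda_p=\lambda_q$ for some $p,q$, and Lemma \ref{top} gives $a\le5$. Likewise $b\le5$, and we may assume $b\le a$. If $a\le1$, then $v\in\{e,s_1,s_1s_4\}$, both $w_{123}$ and $w_{234}$ are longest elements, and we are done. Assume $a\ge2$. We know that
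\begin{equation}\label{bound}
\ell(v)=|M(w)|\le 4,\ 6,\ 10,\ 12\quad\text{for } a=2,\ 3,\ 4,\ 5\text{ respectively},
\end{equation}
and by Lemma \ref{top},
\begin{equation}\label{disj}
v\{\lambda_1,\dots,\lambda_a\}\cap\{\lambda_1,\dots,\lambda_a\}=\emptyset .
\end{equation}

{\em Case 2: $v\ve_1=\ve_1$.} Then $b=0$. As $v$ permutes the six $\lambda_m$, we have $a\le3$, so $\ell(v)=a$. But \eqref{disj} and Lemma \ref{signed} give $\ell(v)\ge\binom{a+1}2>a$.

{\em Case 3: $(v\ve_1,\ve_1)=\frac12$.} Write $v=xs_4cy^{-1}$ as in \eqref{xy}. Let $p$ and $q$ be the numbers of indices $\le a$ in the table entries of $x$ and $y$. Inverting if necessary, assume $p\le q$. The roots $\lambda_1,\lambda_2,\lambda_3$ are fixed by $s_4$ and permuted by $c$. By \eqref{disj}, $c$ moves the first $q$ of them off the first $p$. Thus $p+q\le3$ and
$$\ell(v)\ge\ell(x)+\ell(y)+1+pq .$$
By the table, the least values of $\ell(x)$ for $p=0,1,2,3$ are
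$$5,2,0,-\quad(a=2),\qquad 6,3,1,0\quad(a=3),\qquad -,5,2,0\quad(a=4),$$
where a dash marks an impossible value, and the same holds for $y$ and $q$. For $a=5$ we would have $p,q\ge2$, which is impossible. For $a=2,3,4$ we get $\ell(v)\ge5,7,10$. By \eqref{bound}, this forces $a=b=4$, $(p,q)=(1,2)$ and $y=s_2s_3$. But $c$ fixes $\mu_2$, so $v^{-1}\mu_1=y\mu_2=\mu_4$. Then $\mu_4\in\Phi(w)$ by Lemma \ref{top}, contradicting $b=4$.

{\em Case 4: $(v\ve_1,\ve_1)=0$.} Both $\ve_1+v^{-1}\ve_1$ and its image $\ve_1+v\ve_1$ under $v$ are among the $\lambda_m$. By \eqref{disj} we may assume, inverting if necessary, that $\ve_1+v\ve_1=\lambda_m$ with $m>a$. The shortest element sending $\ve_1$ to $\lambda_m-\ve_1$ has length $4+m$, so \eqref{bound} gives $a\ge4$. Write $w=gh$ with $g\in W^J$ and $h\in W_J$. Either $m=6$ and $g=s_4s_3s_2s_3s_4$, or $m=5$, $a=4$ and $g=s_1s_4s_3s_2s_3s_4$. In both cases $\ell(h)=24-\ell(v)-\ell(g)\ge7$.

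Let $z_0=s_1s_3s_2s_3$. The element $w_0(J)z_0=s_2s_3s_1s_2s_1$ lies above all elements of $W_J$ of length at most two, so $h\ge z_0^{-1}$. Hence $z\A_4\in\Phi(w)$ whenever $z\in W_J^K$, $z\le z_0$ and $zs_4\le g$. This gives four short roots if $m=6$ and six if $m=5$. Adding $\lambda_6$, we find that
$$\ell(g)-\bigl(\ell(u)-\ell(h)\bigr)=|\Phi(w)\setminus\Phi_J|$$
is at least $5$ if $m=6$ and at least $7$ if $m=5$. Since $h\le u$, we must have $m=6$ and $h=u$. As in Case 1, $s_2,s_3$ are left descents of $u$ and right descents of $w_{234}$. Finally $1\not\to4$ by Lemma \ref{paths}, so $S$ is not linked.
\end{proof}

\subsection{The singular block}

\begin{lemma}\label{isol}
Let $w$ be tight and $J$ a block such that $w_J=w_0(J)s_k$ is of kind {\rm(a)} or {\rm(b)}. If $i\notin J$ is adjacent to $J$, then $[i,k]$ is not linked. Consequently $k$ lies in no other block.
\end{lemma}

\begin{proof}
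In types $D$ and $E$ this is Lemma \ref{isolDE}. In type $F_4$, $J$ and $[i,k]$ are the two connected sets of size three, and $s_k\in\{s_2,s_3\}$ is a descent of $w_J$ on neither side, so Lemma \ref{F4} applies. In types $B$ and $C$, replace $S$ by $J\cup\{i\}$, so that $i=1$ and $k=3$. Since $S$ is not linked, $w\ve_1\ne-\ve_1$. If $[1,3]$ were linked, Lemma \ref{one}, applied to $w$ or $w^{-1}$, would make $s_3$ a descent of $w_J$. For the last assertion, another block containing $k$ would contain some $[i,k]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}(ii)]
Call a block $J$ singular if $X(w_J)$ is. By Lemmas \ref{restrict} and \ref{paths}, it suffices to show that there is at most one singular block. Blocks of type $A$ are not singular. In types $B$, $C$, $D$ and $G_2$, the connected sets not of type $A$ are nested, so there is nothing more to prove.

In type $F_4$, two singular blocks would be $123$ and $234$. But $234$ has type $C_3$, and by Lemma \ref{F4} one of $X(w_{234}^{\pm1})$ is the preimage of a Schubert variety in ${\mathbb P}^5$. So it is smooth.

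In type $E$, two singular blocks would be of kind (a) and of the form $J=\{1,\dots,p\}$ and $J'=\{2,\dots,q\}$ with $5\le p<q$. If $p=5$ or $6$, the node $k$ of $J$ is $3$ or $2$ and lies in $J'$. If $p=7$, the node $k$ of $J'$ is $7$ and lies in $J$. Either way Lemma \ref{isol} is contradicted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}(iii)]
Call $u$ a factor of $w$ if there is a reduced product $w=b_1ub_2$. We first make an observation. Fix a node $j$, put $I=\{i\mid i\to j\}$ and $I'=I\setminus\{j\}$, and suppose that all $s_i$ with $i\in I'$ are right descents of $w_I$. Then $w_I$ and $w_{\hat\jmath}$ are factors of $w$. Indeed, write $w=ah$ with $a\in W^{\hat\jmath}$ and $h\in W_{\hat\jmath}$. By Lemma \ref{paths}, $a$ has support $I$, so $w_I=ah_I=aw_0(I')$. Every root of $\Phi(w)$ involving $\A_j$ lies in $\Phi_I$, so tightness gives
$$\ell(w)-\ell(w_{\hat\jmath})=\ell(w_I)-\ell(w_{I'})=\ell(a).$$
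Thus $h=w_{\hat\jmath}$. For $i\in I'$ we have $s_ih\le w$, hence $s_ih<h$. So $h$ has a reduced word beginning with $w_0(I')$, and the observation follows.

Next we show that $w_J=w_0(J)s_k$ is a factor of $w$. If $J$ has at most one neighbour, then by Lemma \ref{isol} we may assume, after inverting, that $\{i\mid i\to k\}=J$. The observation then applies with $j=k$. Otherwise $\Phi=E_n$, $J=\{2,\dots,q\}$ with $5\le q<n$, and $k=q-1$. Invert $w$ if necessary so that $i\to n$ implies $n\to i$ for $i\in[k,n]$. Since $[k,n]$ is not linked, $I=\{i\mid i\to n\}$ is empty or a linked segment of $[k+1,n]$, so $w_I=w_0(I)$. Hence $w_{\hat n}$ is a factor of $w$, and we conclude by induction on $n$.

So let $w=b_1w_Jb_2$ be reduced. Neither $b_1$ nor $b_2$ involves $s_k$, since $s_kw_J=w_Js_k=w_0(J)\not\le w$. Put $\tilde w=b_1*w_0(J)*b_2>w$. Then $\tilde w_{\hat k}=b_1*w_0(J\setminus\{k\})*b_2=w_{\hat k}$. A subword of $b_1w_0(J)b_2$ spelling $c_{ij}$ takes from the middle factor a product along a path in $J$, and this product is below $w_J$ because $J$ is linked. Hence $\tilde w$ and $w$ have the same blocks. For each block $I\ne J$, Lemma \ref{isol} gives $\tilde w_I=w_I$, and $X(w_I)$ is smooth. By Lemma \ref{paths}, $\Omega(\tilde w)=\Phi(w)\cup\Phi_J^+$, a set with $\ell(w)+1$ elements. So $X(\tilde w)$ is smooth of dimension $\ell(w)+1$.
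\end{proof}

\subsection{The criteria}
It remains to examine the list in Theorem \ref{structure}(i).

\begin{lemma}\label{list}
For an element of kind {\rm(a)}, $Y(w)$ is the product of an affine space and the reduced hypersurface $z^2=q_S(\xi)$, so it is singular. For kinds {\rm(b)} and {\rm(c)}, $\Phi(w)$ is not an ideal. For kinds {\rm(a)}, {\rm(b)} and {\rm(c)}, $X(w)$ is rationally smooth only in type $G_2$. For kind {\rm(d)}, $X(w)$ is rationally smooth, and it is smooth if $\Phi(w)$ is an ideal.
\end{lemma}

\begin{proof}
In case (a), the coefficient of $F$ in $\Ad(g)E$ is a $B$-eigensection of the line bundle attached to $\theta=\omega_k$. By Chevalley's formula its divisor is $X(w_0s_k)$, with multiplicity one. Write $g\in\exp\fu^-$ uniquely as $\exp(\xi)\exp(zF)g'$, where $\xi\in V_S$ and $g'\in\exp\fu^-_{\hat k}$. The factor $g'$ fixes $E$, and
$$e^{z\ad F}E=E-zH-z^2F,\qquad e^{\ad\xi}H=H+\xi,\qquad e^{\ad\xi}F=F .$$
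So the coefficient is $q_S(\xi)-z^2$. The assertion about ideals in cases (b) and (c) is clear from $M(w)$.

For $w=w_0s_k$ of kind (a) or (b), let $c_i$ be the number of elements of length $i$ in $W^{\hat k}$, where $0\le i\le N$. The interval below $w$ is the complement of the top coset of $W_{\hat k}$, and $c_i=c_{N-i}$. Therefore
\begin{equation}\label{asym}
\sum_i\bigl(f_{\ell(w)-i}(w)-f_i(w)\bigr)t^i=\Bigl(\sum_{x\in W_{\hat k}}t^{\ell(x)}\Bigr)\sum_{i<N}(c_{i+1}-c_i)t^i .
\end{equation}
In type $G_2$ all $c_i$ equal $1$. In the other cases of kind (a), $W^{\hat k}$ begins as a chain and first branches just above
$$s_3s_2\ \text{and}\ s_1s_2\ \text{covering}\ s_2\quad(B_n,D_n),$$
and just above $s_4s_2$ in $E_6$, $s_4s_3s_1$ in $E_7$, $s_3s_2s_1$ in $F_4$, and $s_4s_5s_6s_7s_8$ in $E_8$; in $B_n$ and $D_n$ the last element of the chain is thus $s_2$. So \eqref{asym} is nonzero, and its lowest term has degree $d(G)$. Kind (b) is isomorphic to a case of kind (a) as an element of a Coxeter group.

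In case (c), $f_{\ell(w)-2}(w)$ counts the elements of length four involving both $s_1$ and $s_4$. There are $25-8-8+1=10$ of them, whereas $W$ has only $9$ elements of length two.

An element of kind (d) is $xw_0(\hat\jmath)$, where the elements of $W^{\hat\jmath}$ below $x$ form a chain. So its Poincar\'e polynomial is palindromic. Consider the first family in $C_n$, the element $x=s_1\cdots s_n$ in $B_n$, $x=s_1s_2s_3s_4$ in $F_4$, and $x=s_2s_1$ in $G_2$. Applying the letters of $x$ in turn to $\omega_j$ subtracts one simple root at each step. By Chevalley's formula the Schubert variety of $x$ in $G/P_{\hat\jmath}$ has degree one. It is thus a projective space, and its preimage $X(w)$ is smooth.

In the remaining cases $\Phi(w)$ is not an ideal. For $B_n$ and $C_n$ this follows from \eqref{B1} and \eqref{B2}. In $F_4$, Lemma \ref{one} shows that $\Phi(w)$ contains $\A_1+\A_2+2\A_3$ but not $\A_1+\A_2+\A_3$. In $G_2$ it contains $3\A_1+\A_2$ but not $2\A_1+\A_2$.
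\end{proof}

For semisimple $G$, the variety $X(w)$ is a product over the simple factors. The conditions in Theorems \ref{main} and \ref{rational}, and the equality $\dim\Theta(w)=\ell(w)$, can all be checked factor by factor.

\begin{proof}[Proof of Theorems \ref{main} and \ref{double}]
If $J$ is a gap of a tight $w$, then $w_J$ is of kind (a), so $\theta_J\in\Omega(w)\setminus\Phi(w)$ by Lemma \ref{list}. If $X(w)$ is smooth, then $w$ is tight and $\Omega(w)=\Phi(w)$, so (1), (2) and (3) hold.

Now let $G$ be simple, assume (1) and (2), and suppose $X(w)$ is singular. Let $J$ be its singular block. Since $\Phi(w_J)$ is an ideal, Lemma \ref{list} shows that $w_J$ is of kind (a). So $J$ is a gap, which proves Theorem \ref{main}. It is the only gap, because $\Omega(w)\setminus\Phi(w)=\{\theta_J\}$. Theorem \ref{structure} and Lemma \ref{list} give the description of $X(w)$ in Theorem \ref{double}. The tangent cone is the double hyperplane $z^2=0$, so (1) and (2) always imply $\dim\Theta(w)=\ell(w)$. Conversely, this equality and Deodhar's inequality force $TE(X(w))=\Theta(w)$, which gives (1) and (2).
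\end{proof}

\begin{proof}[Proof of Theorem \ref{betti}]
We use a theorem of Bj\"orner and Ekedahl \cite[Theorem D]{BE}: the least $i$ with $f_i(w)\ne f_{\ell(w)-i}(w)$ is the least positive degree occurring in the Kazhdan--Lusztig polynomial $P_{e,w}$. This polynomial records the local intersection cohomology at $e$ \cite{KL}. So it has nonnegative coefficients, is multiplicative in products, and ignores affine factors.

The conditions are clearly necessary. Suppose $\dim\Theta(w)=\ell(w)$ and $X(w)$ is singular. By Theorems \ref{double} and \ref{structure}(ii), $P_{e,w}$ is the product of the $P_{e,w_J}$ over the gaps $J$, of which there is at least one. The value of $d$ for a subdiagram is at most $d(G)$. By \eqref{asym}, $f_i(w)\ne f_{\ell(w)-i}(w)$ for some $i\le d(G)$. The element of kind (a) in a factor where $d(G)>0$ is attained shows that the bound is sharp.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
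For tight $w$, the excluded sets $J$ are exactly those for which $w_J$ is of kind (a), (b) or (c) and $J$ is not of type $G_2$. If $w$ is tight and there are none, then $X(w)$ is rationally smooth by Theorem \ref{structure} and Lemma \ref{list}. Conversely, let $X(w)$ be rationally smooth. Then $w$ is tight. The fixed point set of a torus acting on a rationally smooth variety is rationally smooth \cite[Theorem 1.1]{BRION}, and each $Y(w_J)$ is such a fixed point set in $Y(w)$. By Lemma \ref{list}, no excluded $J$ occurs.
\end{proof}

\section{Three Examples}

The first example shows the smallest gaps. The other two show that Theorem \ref{main} extends neither to arbitrary fixed points nor, as it stands, to Kac--Moody groups.

\medskip\noindent{\bf Example 1.}
In type $G_2$, the element $w_0s_2=s_1s_2s_1s_2s_1$ is the counterexample of \cite{CS}. Here $V_S$ is the space of binary cubics and $q_S$ is a multiple of the discriminant. For $w_0s_2$ in type $D_4$, $V_S=\mc^2\otimes\mc^2\otimes\mc^2$ and $q_S$ is a multiple of Cayley's hyperdeterminant. By Theorem \ref{double} and Lemma \ref{list}, these are the only singular Schubert varieties with $\dim\Theta(w)=\ell(w)$ in their flag varieties, and only the first is rationally smooth.

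\medskip\noindent{\bf Example 2.}
Let $G$ be simple and simply laced, $x=w_0r_\theta$, and $m$ the coefficient of $\A_i$ in $\theta$. Use the chart $\xi\mapsto x\exp(\xi)B$, and let $z$ be the coordinate on $\fg_{-\theta}$. The divisor $X(w_0s_i)$ is cut out by the component of weight $r_\theta\omega_i=\omega_i-m\theta$ in $\exp(\xi)v_i$, where $v_i$ is a highest weight vector of weight $\omega_i$. This polynomial contains $z^m$. Its other monomials have larger degree, since $\theta$ is the highest root. So the tangent cone at $x$ is $z^m=0$.

Thus all the Schubert divisors have the same dimension, the same $T$-curves at $x$ and the same reduced tangent cone at $x$, but only those with $m=1$ are smooth there. Already in $D_4$, therefore, these data cannot decide smoothness at a general fixed point. In $E_8$ the multiplicity reaches $6$.

\medskip\noindent{\bf Example 3.}
In the affine Weyl group of type $\widetilde A_2$, let $w=(s_0s_1s_2)^2$. Inspection of its subwords shows that $\Phi(w)$ consists of the six positive roots of height at most two. So (1) and (2) hold, and every subdiagram of finite type is of type $A$. However $f_1(w)=3$ and $f_5(w)=4$, so $X(w)$ is not rationally smooth.

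\medskip
We do not know whether, for simple $G$, a Schubert variety is locally a hypersurface at every fixed point where its reduced tangent cone is linear. This holds at the identity by Theorem \ref{double}, and it holds in Example 2.

\end{document}
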